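\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ot}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\,#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Fast computation of restricted and plane partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

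\begin{document}

\begin{abstract}
We show that the number of partitions of $n$ into $k$ parts and the $n$-th coefficient of any Gaussian polynomial can be computed exactly in $n^{1+o(1)}$ bit operations, and the number of plane partitions of $n$ in $n^{4/3+o(1)}$ bit operations. Expanding the generating functions gives the exponents $3/2$ and $5/3$. The proof is a numerical Circle Method with varying precision, based on an exact formula for non-modular Lambert series near rational points.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many counting functions are known only through a generating function, and the obvious way to find one of their values is to find all the earlier ones too. A basic problem is to decide whether a single value can be had for less than the whole table (see \cite{Pak,Wilf} for this view of formulas in enumeration). The partition function $p(n)$ is the classical case in which it can. The table $p(1),\dots,p(n)$ has about $n^{3/2}$ bits, while Johansson \cite{Joh} proved that the series of Hardy, Ramanujan, and Rademacher \cite{HR,Rad} yields $p(n)$ in $n^{1/2+o(1)}$ bit operations. That series comes from the modularity of the Dedekind eta function. Here we solve the problem for a class of partition functions whose generating functions are in general not modular.

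The main examples are the number $p(n,k)$ of partitions of $n$ into exactly $k$ parts, the number $p(n;a,b)$ of partitions of $n$ that fit into an $a\times b$ rectangle, and the number $\pp(n)$ of plane partitions of $n$. Their generating functions are (see \cite{And})
\[
q^k\prod_{m=1}^k\frac1{1-q^m},\qquad
\prod_{m=1}^a\frac{1-q^{b+m}}{1-q^m},\qquad
\prod_{m\ge1}\frac1{(1-q^m)^m}.
\]
Kronenburg \cite{Kro} computes $p(n,k)$ with $O(n^{3/2})$ operations on large integers. Asymptotically it is better to exponentiate the logarithm of the product as a power series modulo primes, as Jin and Wu \cite{JW} do for subset sums, and then to use the Chinese Remainder Theorem. This takes $n^{3/2+o(1)}$ bit operations for the first two functions and $n^{5/3+o(1)}$ for the third. These are the best bounds, uniform in $k$, $a$, and $b$, that we know of in the literature. They match the sizes of the tables, so no method that lists the earlier values can lower them. On the analytic side, Almkvist \cite{Alm1,Alm2} extended Wright's asymptotic formula \cite{Wri} for $\pp(n)$ to an expansion over all roots of unity. Govindarajan and Prabhakar \cite{GP} refined this expansion and showed that the series in it are only asymptotic. With optimal truncation they recover $\pp(n)$ exactly for $n$ up to about $6400$.

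We treat all of these products together. Fix $D,R,W\in\N$. The input consists of an integer $n\ge2$ and a polynomial
\[
A(X)=\sum_{i=1}^W\varepsilon_iX^{m_i}\qquad\left(\varepsilon_i\in\{-1,0,1\},\ m_i\in\{1,\dots,n\}\right).
\]
So the number of monomials of $A$ is bounded, but their degrees may grow with $n$. For $\tau$ in the upper half-plane and $q:=e^{2\pi i\tau}$, define integers $a(m)$ and $c(m)$ by
\begin{equation}\label{eq:F}
\sum_{m\ge1}a(m)X^m:=\frac{A(X)}{(1-X^R)^D},\qquad
F(\tau):=\prod_{m\ge1}(1-q^m)^{-a(m)}=:\sum_{m\ge0}c(m)q^m.
\end{equation}
Then $F=e^f$, where $f$ is the Lambert series
\begin{equation}\label{eq:f}
f(\tau):=\sum_{m,j\ge1}\frac{a(m)}{j}q^{mj}=\sum_{j\ge1}\frac{A(q^j)}{j(1-q^{Rj})^D}.
\end{equation}
We put\footnote{All implied constants may depend on $D$, $R$, and $W$, but not on $A$ or $n$. All algorithms are deterministic, and time means bit operations on a random access machine with logarithmic cost. We write $d(k)$ for the number of divisors of $k$ and $\zeta_k:=e^{2\pi i/k}$.}
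\[
\Lambda:=n^{\frac D{D+1}},\qquad \ell:=\lceil\log_2n\rceil,\qquad \Ot(T):=O\!\left(T\ell^{O(1)}\right).
\]
Since $f(\tau)\ll\im(\tau)^{-D}$, Cauchy's estimate at height $\Lambda/n$ shows that $c(n)$ has $O(\Lambda)$ bits. Expanding the product therefore takes time $\Ot(n\Lambda)$.

Our first theorem concerns the values of $f$ near all fractions with a given denominator. If enough values are requested at once, then each of them costs hardly more than writing it down.

\begin{thm}\label{thm:evaluation}
Let $k,M,P,Q\in\N$ with $k\le n$, $M\le n^2$, $Q\le n^2$, and $\ell\le P\le n/\ell^2$. Suppose that we are given $M$ points
\[
\tau=\frac hk+w\qquad\text{with}\qquad h\in\{0,\dots,k-1\},\qquad \frac1{4n}\le\im(w)\le1,\qquad |w|\le Q\im(w),
\]
where each $w$ is known to $\Ot(P)$ bits. Then the $M$ values $f(\tau)$ can be computed with error at most $2^{-P}$ in time
\[
\Ot\!\left(MP+d(k)^3kQP^2\right).
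\]
\end{thm}

We apply this to the Cauchy integral for $c(n)$. On a circle, sampling the integrand at $n$ points with $\Lambda$ bits gains nothing over the table. We instead use a staircase path which rises near fractions of small denominator. For each power of two $P=O(\Lambda)$, only $\Ot(\Lambda^2/P)$ of the sample points need about $P$ bits, and Theorem~\ref{thm:evaluation} supplies these values in time $\Ot(\Lambda^2)$. This leads to our main result.

\begin{thm}\label{thm:main}
Given $n$ and $A$, the integer $c(n)$ can be computed in time
\[
\Ot\!\left(\Lambda^2\right)=\Ot\!\left(n^{\frac{2D}{D+1}}\right).
\]
More generally, for $1\le H\le n$, the integers $c(n),c(n-1),\dots,c(n-H+1)$ can be computed in total time $\Ot(\Lambda^2+H\Lambda)$.
\end{thm}

For $D=1$, the running time is quasi-linear in $n$. Up to logarithms, the exact value then costs no more than expanding the product modulo a single prime.

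\begin{cor}\label{cor:partitions}
Each of the following numbers can be computed in time $\Ot(n)$, uniformly in $a,b,k\in\{1,\dots,n\}$:
\begin{enumerate}
\item the number $p(n,k)$;
\item the coefficient $p(n;a,b)$ of the Gaussian polynomial;
\item the number of subsets of $\{1,\dots,k\}$ with sum $n$;
\item the number of partitions of $n$ into parts from prescribed residue classes to a fixed modulus.
\end{enumerate}
\end{cor}

The case $D=2$ covers plane partitions.

\begin{cor}\label{cor:plane}
The number $\pp(n)$ can be computed in time $\Ot(n^{4/3})$. The same holds, uniformly in $a,b,c\in\{1,\dots,n\}$, for the number of plane partitions of $n$ in an $a\times b\times c$ box.
\end{cor}

\begin{remark}
By \cite{Wri}, the length of $\pp(m)$ is of exact order $m^{2/3}$. So for a block of $H$ consecutive values of $\pp$ with $n^{2/3}\le H\le n/2$, the running time in Theorem~\ref{thm:main} is optimal up to logarithmic factors. We do not claim optimality for a single value, and for $p(n)$ itself the method of \cite{Joh} is faster. Our bounds are asymptotic, and we have not implemented the algorithm.
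\end{remark}

The same numbers occur in statistics and in representation theory. The null distribution of the Mann--Whitney statistic \cite{MW} is given by $p(n;a,b)$, and that of the Wilcoxon signed rank statistic by the subset sums above. Differences of the $p(n;a,b)$ are Kronecker coefficients $g(\lambda,\mu,\nu)$ of the symmetric group \cite{PP}.

\begin{cor}\label{cor:statistics}
Any tail probability of the Mann--Whitney statistic for samples of sizes $a$ and $b$, under the null hypothesis and without ties, can be computed exactly in time $(ab)^{1+o(1)}$. For the Wilcoxon signed rank statistic with sample size $k$, the time is $k^{2+o(1)}$. For $2\le n\le ab/2$, the Kronecker coefficient $g((a^b),(a^b),(ab-n,n))$ can be computed in time $\Ot(n)$ once $a$ and $b$ have been read.
\end{cor}

Several ingredients have earlier sources. The Mellin transform of $f$ at a rational point is a bilinear form in Hurwitz zeta functions; for plane partitions this is the starting point of \cite{Alm2,GP}. Adapting the precision to the size of each term is essential in \cite{Joh}. The discretization of Mellin integrals by Poisson summation, and the use of fast Fourier transforms in the imaginary part and on $(\Z/k\Z)^\times$, come from the computation of $L$-functions by Odlyzko and Sch\"onhage \cite{OS}, Booker \cite{Boo}, and Platt \cite{Pla}.

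Section~\ref{sec:prelim} collects tools from analysis and fast arithmetic. In Section~\ref{sec:rationals}, we derive a discrete Mellin formula for $f$ near rationals and prove Theorem~\ref{thm:evaluation}. Section~\ref{sec:bounds} constructs the path of integration and bounds the integrand along it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the three corollaries in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

We assume from now on that $n$ is large in terms of $D$, $R$, and $W$. For bounded $n$, one may use \eqref{eq:F} and \eqref{eq:f} directly.

\subsection{The Hurwitz zeta function and the gamma function}

Let $B_j$ be the Bernoulli numbers, let $(s)_j:=s(s+1)\cdots(s+j-1)$, and let $E\in\N$. The periodic Bernoulli function of order $2E$ is bounded by $4(2E)!(2\pi)^{-2E}$. Inserting this into the integral remainder of the Euler--Maclaurin formula (see \cite[Chapter 8]{Olv}) gives the next two estimates. For $y\ge1$ and $\re(s)\ge2$, we have
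\begin{equation}\label{eq:hurwitz}
\left|\sum_{v\ge0}(y+v)^{-s}-y^{-s}\left(\frac y{s-1}+\frac12+\sum_{j=1}^E\frac{B_{2j}}{(2j)!}\frac{(s)_{2j-1}}{y^{2j-1}}\right)\right|\le4\left(\frac{|s|+2E}{2\pi y}\right)^{2E}.
\end{equation}
For $\re(s)\ge E$, we have
\begin{equation}\label{eq:stirling}
\left|\log\Gamma(s)-\left(s-\frac12\right)\Log(s)+s-\frac{\log(2\pi)}2-\sum_{j=1}^E\frac{B_{2j}}{2j(2j-1)s^{2j-1}}\right|\le\frac2{\pi^{2E}}.
\end{equation}
Moreover, turning the ray of integration in Euler's integral through the angle $\pm\varphi$ shows that
\begin{equation}\label{eq:gamma}
|\Gamma(\sigma+it)|\le\frac{\Gamma(\sigma)}{\cos(\varphi)^{\sigma}}e^{-\varphi|t|}\qquad\left(\sigma>0,\ t\in\R,\ 0\le\varphi<\frac\pi2\right).
\end{equation}

\subsection{Approximate arithmetic}\label{sec:arithmetic}

Let $P\le n$ be a precision parameter. We call a complex number \emph{moderate} if its modulus is at most $2^{\Ot(P)}$. To \emph{compute} such a number means to find it with absolute error at most $2^{-P'}$, for any prescribed $P'=\Ot(P)$, from inputs known to $\Ot(P)$ bits. All vectors below have length $n^{O(1)}$. We use the following standard facts.
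\begin{itemize}
\item Sums and products of two moderate numbers cost $\Ot(P)$. So do the reciprocal and a logarithm of a moderate number of modulus at least $2^{-\Ot(P)}$, and the exponential of a number of modulus $n^{O(1)}$ whose real part is at most $\Ot(P)$ \cite{Bre}.
\item Two polynomials of degree less than $N$ with moderate coefficients can be multiplied in time $\Ot(NP)$ \cite{Sch}. Hence the same bound holds for applying a Toeplitz matrix with moderate entries and $O(N)$ rows and columns. By Bluestein's identity $2uv=u^2+v^2-(u-v)^2$, it also holds for a discrete Fourier transform of length $N$.
\item The numbers $B_0,\dots,B_{2E}$ can be found exactly in time $E^2\log(2E)^{O(1)}$ \cite{BH}.
\end{itemize}
Each operation in the first two items magnifies small absolute errors by a factor of at most $2^{\Ot(P)}$. Every numerical algorithm below consists of $\ell^{O(1)}$ rounds of such operations, where each round only uses results of earlier rounds, and all exact intermediate values are moderate. Fixed-point arithmetic with $\Ot(P)$ bits therefore makes all rounding errors smaller than the prescribed error. Thus only truncation errors need to be estimated.

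\subsection{Vandermonde matrices}

For $x_1,\dots,x_M\in\C$ and $N\in\N$, let $\mathbf V$ be the matrix with entries $x_i^\nu$, where $1\le i\le M$ and $0\le\nu<N$. The next lemma is standard (compare \cite{BLS}). For polynomial evaluation, a bound of the kind in Lemma~\ref{lem:large} is due to Moroz \cite{Mor}. We give proofs because we also need the transposed matrices.

\begin{lem}\label{lem:small}
If all $|x_i|\le1$ and $N=\Ot(P)$, then $\mathbf V$ and $\mathbf V^T$ can be applied to a vector with moderate entries in time $\Ot((M+N)P)$.
\end{lem}

\begin{proof}
After dividing the $x_i$ into groups, we may assume that $M\le N$. The entries of $\mathbf V^T(u_i)_i$ are the first $N$ coefficients of
\[
\sum_{i=1}^M\frac{u_i}{1-x_iX}=\frac{S(X)}{T(X)},\qquad T(X):=\prod_{i=1}^M(1-x_iX).
\]
Add the fractions along a binary tree. The denominators do not depend on the $u_i$, have coefficients at most $2^N$, and are found first. Each level of the tree is then a linear map on the numerators, made of blocks $(S_1,S_2)\mapsto S_1T_2+S_2T_1$ of total size $O(N)$. The last step is to multiply by
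\[
\frac1{T(X)}\equiv\prod_{1\le2^j<N}\ \prod_{i=1}^M\left(1+x_i^{2^j}X^{2^j}\right)\pmod{X^N},
\]
which is found from $O(\ell)$ further product trees and has moderate coefficients. So $\mathbf V^T$ is a product of $O(\ell)$ matrices, each built from Toeplitz blocks of total size $O(N)$ with moderate entries. Transposing gives such a factorization of $\mathbf V$, and the claim follows from Subsection~\ref{sec:arithmetic}.
\end{proof}

\begin{cor}\label{cor:poly}
Let $E=\Ot(P)$ and let $\gamma_0,\dots,\gamma_E$ be moderate. Then $\sum_j\gamma_js^j$ and $\sum_j\gamma_j(s)_j$ can be computed at $M$ points $s$ of modulus $n^{O(1)}$ in time $\Ot((M+P)P)$.
\end{cor}

\begin{proof}
Rescaling $s$ by a factor $n^{O(1)}$ keeps the coefficients moderate, so the first claim follows from Lemma~\ref{lem:small}. The second polynomial is expanded into powers of $s$ in $O(\ell)$ rounds of cost $\Ot(EP)$, by recursive use of $(s)_{2m}=(s)_m(s+m)_m$ and
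\[
\sum_{j<2m}\gamma_j(s)_j=\sum_{j<m}\gamma_j(s)_j+(s)_m\sum_{j<m}\gamma_{m+j}(s+m)_j.\qedhere
\]
\end{proof}

We now remove the restriction on $N$.

\begin{lem}\label{lem:large}
If all $|x_i|\le1$, then $\mathbf V$ and $\mathbf V^T$ can be applied to a vector with moderate entries in time $\Ot((M+N+P)P)$.
\end{lem}

\begin{proof}
Choose a power of two $E=\Ot(P)$ so large that errors $O(2^{-E})$ in the entries of $\mathbf V$ are harmless. By repeated squaring, find for each $x_i$ a power of two $L$ with $E\le L\le2\max(N,E)$ such that
\[
\left(L\ge N\ \text{ or }\ |x_i|^L\le2^{-E}\right)\qquad\text{and}\qquad\left(L=E\ \text{ or }\ |x_i|^L\ge2^{-3E}\right).
\]
The two conditions leave room for rounding. There are $O(\ell)$ possible values of $L$, so we may assume that all $x_i$ have the same one. By the first condition, we may then replace $N$ by $L$. If $L=E$, then Lemma~\ref{lem:small} applies.

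Otherwise put $G:=L/E$. Since $2^{-3/G}\le|x_i|\le1$, we can write $x_i=\zeta_G^{g_i}e^{10\xi_i/G}$ with $g_i\in\Z/G\Z$ and $|\xi_i|\le1$. For $0\le\nu<L$, Taylor's formula gives
\[
x_i^\nu=\sum_{0\le j<100E}\xi_i^{\,j}\,\frac{(10E)^j}{j!}\,\zeta_G^{g_i\nu}\left(\frac\nu L\right)^j+O\!\left(2^{-E}\right).
\]
Up to this error, $\mathbf V$ is the composition of three linear maps.
\begin{enumerate}
\item For each $r\in\Z/G\Z$, form $\sum_{\nu\equiv r\pmod G}u_\nu(\nu/L)^j$ for $0\le j<100E$.
\item For each $j$, take the Fourier transform in $r$ and multiply by $(10E)^j/j!$.
\item For each $g\in\Z/G\Z$, evaluate the polynomial with the resulting $100E$ coefficients at those $\xi_i$ for which $g_i=g$.
\end{enumerate}
By Lemma~\ref{lem:small} and Subsection~\ref{sec:arithmetic}, each of these maps and each of their transposes costs $\Ot((M+GE)P)=\Ot((M+L)P)$.
\end{proof}

\subsection{A quadrature rule}

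We integrate over short segments by sampling on a surrounding circle, in the manner of Lyness and Moler \cite{LM}.

\begin{lem}\label{lem:quadrature}
Let $P\in\N$, $0<\rho\le\frac14$, and $|u|\le1$. Put
\[
\omega_v:=\frac\rho{2P}\sum_{m=0}^{2P-1}\frac{u^{m+1}}{m+1}\zeta_{2P}^{-mv}\qquad(0\le v<2P),
\]
so that $|\omega_v|\le1$. If $G$ is holomorphic and bounded by $2^P$ on the disc $|\tau-\tau_0|<2\rho$, then
\[
\left|\int_{\tau_0}^{\tau_0+\rho u}G(\tau)\,d\tau-\sum_{v=0}^{2P-1}\omega_vG\!\left(\tau_0+\rho\zeta_{2P}^v\right)\right|\le2^{-P}.
\]
\end{lem}

\begin{proof}
Write $G(\tau_0+\rho x)=\sum_mg_mx^m$, where $|g_m|\le2^{P-m}$ by Cauchy's estimate. The rule is exact for $x^m$ if $m<2P$. For $m\ge2P$, both the integral of $x^m$ and the value of the rule have modulus at most $\rho$. The error is thus at most $2\rho\sum_{m\ge2P}2^{P-m}\le2^{-P}$.
\end{proof}

\section{Evaluation near Rationals}\label{sec:rationals}

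Throughout this section, $k$, $P$, and $Q$ are as in Theorem~\ref{thm:evaluation}. By \eqref{eq:F}, we have
\begin{equation}\label{eq:a}
a(m)=\sum_{\substack{1\le i\le W,\ m_i\le m\\ m_i\equiv m\pmod R}}\varepsilon_i\binom{\frac{m-m_i}R+D-1}{D-1},
\end{equation}
so $|a(m)|\le Wm^{D-1}$. Hence the Fourier coefficients $b(N):=\sum_{mj=N}a(m)/j$ of $f$ satisfy $|b(N)|\le WN^D$. For $h\in\Z$, $\re(z)>0$, and $\re(s)\ge D+2$, let
\[
\Phi_h(z):=f\!\left(\frac hk+\frac{iz}{2\pi}\right)=\sum_{N\ge1}b(N)\zeta_k^{hN}e^{-Nz},\qquad
Z_h(s):=\sum_{N\ge1}\frac{b(N)\zeta_k^{hN}}{N^s}.
\]
Note that $Z_h(s)\ll1$. We also put
\[
t_\nu:=\frac{\pi\nu}{\log(n)},\qquad s_\nu:=P+it_\nu,\qquad V:=4QP\ell^2,\qquad\varphi:=\frac\pi2-\frac1{2Q}.
\]
Since $\cos(\varphi)\ge\frac1{4Q}$, the bound \eqref{eq:gamma} gives
\begin{equation}\label{eq:gammanu}
|\Gamma(s_\nu)|e^{\varphi|t_\nu|}\le(4PQ)^P\le n^{3P}\qquad(\nu\in\Z).
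\end{equation}

\subsection{A discrete Mellin formula}

The asymptotic series for $\Phi_h(z)$ as $z\to0$ diverges in general, which limits its accuracy. We use an exact identity instead. Sampling the Mellin transform far to the right, on $\re(s)=P$, allows a spacing of order $1/\log(n)$ whatever the precision.

\begin{prop}\label{prop:mellin}
For $\re(z)>0$, we have
\begin{equation}\label{eq:exact}
\sum_{m\in\Z}n^{2Pm}\Phi_h\!\left(n^{2m}z\right)=\frac1{2\log(n)}\sum_{\nu\in\Z}\Gamma(s_\nu)Z_h(s_\nu)z^{-s_\nu}.
\end{equation}
If $\re(z)\ge\frac1n$ and $|\Arg(z)|\le\frac\pi2-\frac1Q$, then
\begin{equation}\label{eq:truncated}
\Phi_h(z)=\frac1{2\log(n)}\sum_{|\nu|\le V}\Gamma(s_\nu)Z_h(s_\nu)z^{-s_\nu}+O\!\left(n^{-P}\right).
\end{equation}
\end{prop}

\begin{proof}
For $N\in\N$, the function $g(x):=\exp(Px-Nze^x)$ is a Schwartz function, and
\[
\int_\R g(x)e^{itx}\,dx=\Gamma(P+it)(Nz)^{-P-it}.
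\]
Apply Poisson summation over $2\log(n)\Z$, multiply by $b(N)\zeta_k^{hN}$, and sum over $N$. This gives \eqref{eq:exact}. The double sum on the right converges absolutely by \eqref{eq:gamma}. The one on the left does so because $P\ge3D+3$ and
\begin{equation}\label{eq:trivial}
\sum_{N\ge1}|b(N)|e^{-Nx}\ll
\begin{cases}x^{-D-1}&\text{if }x>0,\\ e^{-x}&\text{if }x\ge1.\end{cases}
\end{equation}

Now let $z$ be as in the second claim. By \eqref{eq:trivial} and $P\le n/\ell^2$, the terms with $m\ne0$ in \eqref{eq:exact} contribute
\[
\ll\sum_{m\ge1}n^{(2m+1)(D+1)-2Pm}+\sum_{m\ge1}\exp\!\left(2Pm\log(n)-n^{2m-1}\right)\ll n^{-P}+e^{-n/2}\ll n^{-P}.
\]
Moreover, we have $|z^{-s_\nu}|\le n^Pe^{(\varphi-\frac1{2Q})|t_\nu|}$. By \eqref{eq:gammanu}, the terms with $|\nu|>V$ therefore contribute
\[
\ll\frac{n^{4P}}{\log(n)}\sum_{\nu>V}e^{-\frac{\pi\nu}{2Q\log(n)}}\ll Qn^{(4-2\pi)P}\ll n^{-P}.\qedhere
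\]
\end{proof}

\subsection{The coefficients of the formula}

The coefficients in \eqref{eq:truncated} can be found for all $h$ and $\nu$ in little more time than it takes to store them.

\begin{prop}\label{prop:coefficients}
The numbers
\[
C_{h,\nu}:=\Gamma(s_\nu)e^{\varphi|t_\nu|}Z_h(s_\nu)\qquad(0\le h<k,\ |\nu|\le V)
\]
are moderate and can be computed in total time $\Ot(d(k)^3kVP)$.
\end{prop}

The proof rests on three lemmas. The first one deals with the gamma factor.

\begin{lem}\label{lem:gammavalues}
The numbers $\Gamma(s_\nu)e^{\varphi|t_\nu|}$ with $|\nu|\le V$ can be computed in time $\Ot(VP)$.
\end{lem}

\begin{proof}
Write $\Gamma(s_\nu)=\Gamma(s_\nu+E)/(s_\nu)_E$ and apply \eqref{eq:stirling} at $s_\nu+E$. This causes a relative error $O(\pi^{-2E})$, which by \eqref{eq:gammanu} is harmless for a suitable $E=\Ot(P)$. The sum in \eqref{eq:stirling} is a polynomial of degree less than $2E$ in $1/(s_\nu+E)$ with moderate coefficients. Corollary~\ref{cor:poly} yields its values, as well as those of $(s_\nu)_E$, in time $\Ot(VP)$. We add $\varphi|t_\nu|$ before exponentiating. Since $1\le|(s_\nu)_E|\le n^{O(E)}$, the exponential is then moderate by \eqref{eq:gammanu}. The remaining operations cost $\Ot(P)$ for each $\nu$.
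\end{proof}

The second lemma treats sums over one arithmetic progression.

\begin{lem}\label{lem:progression}
Let $x,\kappa\in\N$ be of size $n^{O(1)}$, and let $\sigma$ be an integer with $2\le\sigma\le P+1$. Then the sums $\sum_{v\ge0}(x+\kappa v)^{-\sigma-it_\nu}$ with $|\nu|\le V$ can be computed in time $\Ot(VP)$.
\end{lem}

\begin{proof}
By conjugation, we may assume that $\nu\ge0$. Let $E=\Ot(P)$ and $U:=\sigma+V+2E=\Ot(V)$. The terms with $v<U$ give
\[
\sum_{0\le v<U}(x+\kappa v)^{-\sigma}\left((x+\kappa v)^{-it_1}\right)^\nu,
\]
and these sums are found in time $\Ot(VP)$ by the transposed case of Lemma~\ref{lem:large}. With $s:=\sigma+it_\nu$ and $y:=U+x/\kappa$, the other terms add up to $\kappa^{-s}\sum_{v\ge0}(y+v)^{-s}$. As $|t_\nu|\le V$, we have $y\ge|s|+2E$. So the error in \eqref{eq:hurwitz} is at most $4(2\pi)^{-2E}$, which is harmless for suitable $E$. The sum over $j$ in \eqref{eq:hurwitz} is computed for all $\nu$ by Corollary~\ref{cor:poly}.
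\end{proof}

The third lemma combines the progressions for all numerators $h$ at once.

\begin{lem}\label{lem:bilinear}
Let $\alpha$ and $\beta$ be functions on $\Z/k\Z$ with moderate values. Then the $k$ sums
\[
\sum_{r,r'\pmod k}\alpha(r)\beta(r')\zeta_k^{hrr'}\qquad(0\le h<k)
\]
can be computed in time $\Ot(d(k)^3kP)$.
\end{lem}

\begin{proof}
The sums form the Fourier transform of $\gamma(x):=\sum_{rr'\equiv x\pmod k}\alpha(r)\beta(r')$, so it suffices to compute $\gamma$. Let $\mathcal U:=(\Z/k\Z)^\times$. Every residue $r$ can be written as $\delta u$ with $\delta=\gcd(r,k)$ and $u\in\mathcal U$, and we fix one such representation for each $r$. Define $\alpha_\delta(u):=\alpha(r)$ if $(\delta,u)$ is the pair chosen for $r$, and $\alpha_\delta(u):=0$ for all other pairs. Define $\beta_\delta$ in the same way. With $*$ denoting convolution on $\mathcal U$, we obtain
\[
\gamma(x)=\sum_{\delta,\delta'\mid k}\ \sum_{\substack{u\in\mathcal U\\ \delta\delta'u\equiv x\pmod k}}(\alpha_\delta*\beta_{\delta'})(u).
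\]
If $k$ has $t$ distinct prime factors, then $\mathcal U$ is a product of at most $t+1$ cyclic groups. Trial division and a search for primitive roots give generators and a table of discrete logarithms in time $\Ot(k)$. A convolution on $\mathcal U$ is then read off from a product of polynomials in at most $t+1$ variables. Kronecker substitution turns this into a product in one variable of degree less than $2^{t+1}k\le2d(k)k$. There are $d(k)^2$ such products.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coefficients}]
The $C_{h,\nu}$ are moderate by \eqref{eq:gammanu}. We have
\[
Z_h(s)=\sum_{r,r'\pmod k}\alpha_s(r)\beta_s(r')\zeta_k^{hrr'},\qquad
\alpha_s(r):=\!\!\sum_{\substack{m\ge1\\ m\equiv r\pmod k}}\!\!\frac{a(m)}{m^s},\qquad
\beta_s(r):=\!\!\sum_{\substack{j\ge1\\ j\equiv r\pmod k}}\!\!\frac1{j^{s+1}}.
\]
The binomial coefficient in \eqref{eq:a} is a polynomial in $m$ of degree $D-1$ with coefficients of size $n^{O(1)}$. Split its range $m_i+R\N_0$ into the $k$ progressions $m_i+Ru+Rk\N_0$ with $0\le u<k$, each of which lies in one class modulo $k$. In this way the function $\alpha_s$ is assembled, with $O(k)$ operations, from the $DWk$ sums
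\[
\sum_{v\ge0}(m_i+Ru+Rkv)^{j-s}\qquad(1\le i\le W,\ 0\le u<k,\ 0\le j<D).
\]
So $O(k)$ applications of Lemma~\ref{lem:progression} give $\alpha_{s_\nu}$ and $\beta_{s_\nu}$ for all $|\nu|\le V$, in time $\Ot(kVP)$. We then apply Lemma~\ref{lem:bilinear} for each $\nu$ and multiply by the numbers from Lemma~\ref{lem:gammavalues}.
\end{proof}

It remains to sum the series.

\begin{proof}[Proof of Theorem~\ref{thm:evaluation}]
For a given point $\tau=\frac hk+w$, put $z:=-2\pi iw$. Then $f(\tau)=\Phi_h(z)$, $\re(z)\ge\frac1n$, and $|\Arg(z)|\le\arccos(\frac1Q)\le\frac\pi2-\frac1Q$. Hence \eqref{eq:truncated} applies. It can be written as
\[
f(\tau)=\frac{z^{-P}}{2\log(n)}\left(\sum_{\nu=0}^VC_{h,\nu}x_+^\nu+\sum_{\nu=1}^VC_{h,-\nu}x_-^\nu\right)+O\!\left(n^{-P}\right),\qquad
x_\pm:=e^{t_1(\mp i\Log(z)-\varphi)}.
\]
Here $z^{-P}$ is moderate and $|x_\pm|=e^{t_1(\pm\Arg(z)-\varphi)}\le1$. Compute the $C_{h,\nu}$ by Proposition~\ref{prop:coefficients}. If $M_h$ of the points have numerator $h$, then Lemma~\ref{lem:large} evaluates the two polynomials at these points in time $\Ot((M_h+V)P)$. Summing over $h$ and using $V=\Ot(QP)$ gives the stated running time. For large $n$, the error $O(n^{-P})$ is less than $2^{-P-1}$.
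\end{proof}

\section{Bounds on the Integrand}\label{sec:bounds}

We first show that $f(\tau)$ can only be large if $\tau$ is close to a fraction of small denominator. For $w\in\C$, let $\|w\|$ be the distance from $w$ to $\Z$, and put
\[
\mu(\tau):=\sup_{k\in\N}\frac1{k\|k\tau\|^D}=\sup_{k\in\N,\,h\in\Z}\frac1{k^{D+1}\left|\tau-\frac hk\right|^D}.
\]

\begin{lem}\label{lem:mu}
If $\frac1{4n}\le\im(\tau)\le1$, then $f(\tau)\ll1+\mu(\tau)\ell^2$.
\end{lem}

\begin{proof}
Let $y:=\im(\tau)$. We use the second expression in \eqref{eq:f}, in which $|A(q^j)|\le We^{-2\pi jy}$. For $j>1/y$ we have $|1-q^{Rj}|\gg1$, so these terms contribute $O(1)$. For $j\le1/y$ we have $|1-q^{Rj}|\gg\|Rj\tau\|$. Thus
\[
f(\tau)\ll1+\sum_{1\le j\le R/y}\frac1{j\|j\tau\|^D}.
\]
In this sum, $y\le\|j\tau\|\le R+1$. Divide it into $O(\ell^2)$ classes of the form $L\le j<2L$, $\eta\le\|j\tau\|<2\eta$. A class with one member contributes at most $\mu(\tau)$. If a class has $t\ge2$ members, then two of them have a difference $k$ with $1\le k\le L/(t-1)\le2L/t$, and $\|k\tau\|\le4\eta$ by the triangle inequality. Hence
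\[
\mu(\tau)\ge\frac t{2L(4\eta)^D}.
\]
The class therefore contributes at most $t/(L\eta^D)\le2\cdot4^D\mu(\tau)$.
\end{proof}

We next construct the path of integration. Let $J$ be the least integer with $2^J\ge\Lambda$. For $0\le j\le J+1$, define
\begin{equation}\label{eq:levels}
y_j:=\frac{2^j}n,\qquad K_j:=2^{J-j},\qquad P_j:=2^j\ell^3.
\end{equation}
These are the height, the largest denominator, and the precision at level $j$. The major arcs at this level are
\[
\fM_j:=\bigcup_{1\le k\le K_j}\ \bigcup_{h=0}^{k-1}\left[\frac hk-\frac{y_jK_j^2}{k^2},\ \frac hk+\frac{y_jK_j^2}{k^2}\right]\subset\R/\Z.
\]
We allow the arcs to overlap, and $h$ need not be coprime to $k$. Both $K_j$ and $y_jK_j^2$ decrease with $j$, and $y_0K_0^2\ge\Lambda^2/n\ge1$. It follows that
\[
\R/\Z=\fM_0\supset\fM_1\supset\dots\supset\fM_{J+1}=\emptyset.
\]
For $0\le j\le J$, let $\cC_j$ be the chain in $\C/\Z$ that consists of
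\begin{itemize}
\item the closure of $(\fM_j\setminus\fM_{j+1})+iy_{j+1}$, oriented from left to right, and
\item the segments between $x+iy_j$ and $x+iy_{j+1}$ for $x\in\partial\fM_j$, oriented upwards at left endpoints and downwards at right endpoints.
\end{itemize}
Finally, put $G_m(\tau):=F(\tau)e^{-2\pi im\tau}$.

\begin{lem}\label{lem:path}
For $0\le m\le n$ and $0\le j\le J$, the following hold.
\begin{enumerate}
\item We have $c(m)=\sum_{r=0}^J\int_{\cC_r}G_m(\tau)\,d\tau$.
\item The chain $\cC_j$ can be cut into $O(K_j^2\ell)$ segments of length at most $y_j/4$.
\item If $\tau$ is within distance $y_j/2$ of $\cC_j$, then $f(\tau)\ll2^j\ell^2$ and $|G_m(\tau)|\le2^{P_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Cauchy's Theorem to the rectangles between the heights $y_r$ and $y_{r+1}$ over the components of $\fM_r$, using periodicity if $\fM_r=\R/\Z$. This gives
\[
\int_{\fM_r+iy_r}G_m(\tau)\,d\tau=\int_{\cC_r}G_m(\tau)\,d\tau+\int_{\fM_{r+1}+iy_{r+1}}G_m(\tau)\,d\tau.
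\]
For $r=0$ the left-hand side is $c(m)$, so the claim follows on summing over $r$.

(2) The sets $\fM_j$ and $\fM_{j+1}$ are unions of at most $K_j^2$ arcs. Hence $\cC_j$ consists of $O(K_j^2)$ straight pieces. Each vertical piece has length $y_j$, and the horizontal ones have total length at most
\[
\sum_{k\le K_j}k\cdot\frac{2y_jK_j^2}{k^2}\ll y_jK_j^2\ell.
\]

(3) Let $\tau_0\in\cC_j$. Then $y_j\le\im(\tau_0)\le2y_j$, and $\re(\tau_0)$ is not an interior point of $\fM_{j+1}$. So $|\tau_0-\frac hk|\ge y_j$ for all fractions $\frac hk$, and for $k\le K_{j+1}=K_j/2$ we also have
\[
\left|\tau_0-\frac hk\right|\ge\frac{y_{j+1}K_{j+1}^2}{k^2}=\frac{y_jK_j^2}{2k^2}.
\]
If $|\tau-\tau_0|\le y_j/2$, then $|\tau-\frac hk|\ge\frac12|\tau_0-\frac hk|$. For every fraction, we conclude that
\[
\left|\tau-\frac hk\right|\ge\frac{y_j}8\max\!\left(1,\frac{K_j}k\right)^2\ge\frac{y_j}8\left(\frac{K_j}k\right)^{1+\frac1D}.
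\]
Since $2^{J(D+1)}\ge n^D$, this implies that
\[
\mu(\tau)\le\frac{8^D}{y_j^DK_j^{D+1}}=\frac{8^D2^jn^D}{2^{J(D+1)}}\le8^D2^j.
\]
Lemma~\ref{lem:mu} now gives $f(\tau)\ll2^j\ell^2$. As $2\pi m\im(\tau)\le5\pi2^j$, we obtain $\log|G_m(\tau)|\le O(2^j\ell^2)$, which is less than $P_j\log(2)$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We now replace the integrals in Lemma~\ref{lem:path} by finite sums. Cut $\cC_j$ as in part (2) of that lemma, dividing each straight piece into equal parts. To each segment, attach the $2P_j$ nodes and weights of Lemma~\ref{lem:quadrature}, taking $P=P_j$, $\rho=y_j/4$, and $\tau_0$ the initial point of the segment. Let $\cT_j$ be the resulting family of nodes and $\omega(\tau)$ the weight of $\tau\in\cT_j$. Neither depends on $m$, and we have
\begin{equation}\label{eq:nodes}
|\cT_j|\ll K_j^2P_j\ell,\qquad K_jP_j=2^J\ell^3\le2\Lambda\ell^3.
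\end{equation}
In particular, $|\cT_j|\le n^2$. Define
\[
S_j(m):=\sum_{\tau\in\cT_j}\omega(\tau)G_m(\tau).
\]
By Lemmas~\ref{lem:quadrature} and~\ref{lem:path}, we have
\begin{equation}\label{eq:discrete}
c(m)=\sum_{j=0}^JS_j(m)+O\!\left(n^2\ell\,2^{-\ell^3}\right)\qquad(0\le m\le n).
\end{equation}
Because $K_jP_j$ does not depend on $j$, all levels can be computed within the same bound.

\begin{lem}\label{lem:level}
Let $0\le j\le J$ and $1\le H\le n$. The sums $S_j(n-\nu)$ with $0\le\nu<H$ can be computed with error $O(1/n)$ in total time $\Ot(\Lambda^2+H\Lambda)$.
\end{lem}

\begin{proof}
The arcs that define $\fM_j$ and $\fM_{j+1}$ have rational endpoints with $O(\ell)$ bits. By sorting these endpoints, we find $\cC_j$ and its segments in time $\Ot(K_j^2)$. The real part of the initial point of each segment lies in $\fM_j$. A second sorting and a sweep through the sorted list assign to each segment one pair $(h,k)$ with $k\le K_j$ whose arc contains that real part. The nodes and weights of a segment take time $\Ot(P_j^2)$, since the weights are given by one Fourier transform of length $2P_j$. By \eqref{eq:nodes}, the cost so far is $\Ot(K_j^2P_j^2)=\Ot(\Lambda^2)$.

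We next compute $f$ at the nodes. Modulo $1$, a node belonging to $(h,k)$ has the form $\frac hk+w$ with
\[
\frac34y_j\le\im(w)\le\frac94y_j,\qquad |w|\le y_j\left(\frac{K_j^2}{k^2}+\frac94\right)\le\frac{5K_j^2}{k^2}\im(w).
\]
Let $M_k$ be the number of nodes with denominator $k$. If $M_k>0$, then we apply Theorem~\ref{thm:evaluation} with
\[
M=M_k,\qquad P=2P_j,\qquad Q=\left\lceil\frac{5K_j^2}{k^2}\right\rceil.
\]
Its hypotheses hold for large $n$, because $k\le2\Lambda$, $Q\le24\Lambda^2$, and $\ell\le P\le4\Lambda\ell^3$. Using \eqref{eq:nodes} and the classical bound $\sum_{k\le n}d(k)^3/k\ll\ell^8$, we find that the total time is
\[
\Ot\!\left(|\cT_j|P_j+K_j^2P_j^2\sum_{k\le K_j}\frac{d(k)^3}k\right)=\Ot\!\left(\Lambda^2\right).
\]

Let $\widetilde f(\tau)$ be the computed values, so that $|\widetilde f(\tau)-f(\tau)|\le2^{-2P_j}$. Every term of $S_j(m)$ has modulus at most $2^{P_j}$ by Lemma~\ref{lem:path}~(3). Therefore
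\[
S_j(n-\nu)=\sum_{\tau\in\cT_j}\omega(\tau)e^{\widetilde f(\tau)-2\pi in\tau}\left(e^{2\pi i\tau}\right)^\nu+O\!\left(n^22^{-P_j}\right)\qquad(0\le\nu<H).
\]
The sums on the right are the entries of a transposed Vandermonde matrix, with nodes in the unit disc, applied to a vector with moderate entries. By Lemma~\ref{lem:large}, they can be computed with error at most $2^{-P_j}$ in time
\[
\Ot\big((|\cT_j|+H+P_j)P_j\big)=\Ot\!\left(\Lambda^2+H\Lambda\right).
\]
Since $P_j\ge\ell^3$, the total error is $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:level} for each of the $J+1=O(\ell)$ levels and add the results. This takes time $\Ot(\Lambda^2+H\Lambda)$. By \eqref{eq:discrete}, it gives $c(n-\nu)$ for $0\le\nu<H$ with error $O(\ell/n)$. For large $n$ this error is less than $\frac12$, so rounding yields the exact integers. The first claim is the case $H=1$.
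\end{proof}

\section{Proof of Corollaries \ref{cor:partitions}, \ref{cor:plane}, and \ref{cor:statistics}}\label{sec:cor}

In each case we write the generating function in the form \eqref{eq:F}. Monomials of $A$ of degree greater than $n$ do not affect $c(0),\dots,c(n)$, so they are deleted before Theorem~\ref{thm:main} is applied.

\begin{proof}[Proof of Corollary~\ref{cor:partitions}]
We take $D=1$, so that $\Lambda^2=n$.

(1) For $R=1$ and $A(X)=X-X^{k+1}$, the product \eqref{eq:F} is $\prod_{m\le k}(1-q^m)^{-1}$. Hence $p(n,k)=c(n-k)$.

(2) The exponents of the Gaussian polynomial have generating function $\sum_{m=1}^a(X^m-X^{b+m})$. So we take $R=1$ and $A(X)=X(1-X^a)(1-X^b)$.

(3) Since $1+q^m=(1-q^{2m})/(1-q^m)$, the exponents of $\prod_{m\le k}(1+q^m)$ have generating function
\[
\sum_{m=1}^k\left(X^m-X^{2m}\right)=\frac{X-X^{k+1}-X^{k+2}+X^{2k+2}}{1-X^2}.
\]

(4) Let $R$ be the modulus and let $S\subset\{1,\dots,R\}$ represent the permitted classes. Then we take $A(X)=\sum_{r\in S}X^r$.

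In all four cases, the number of monomials of $A$ is bounded independently of $a$, $b$, and $k$, which gives the uniformity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
We take $D=2$ and $R=1$, so that $\Lambda^2=n^{4/3}$. The choice $A(X)=X$ gives $a(m)=m$ and $c(n)=\pp(n)$. By MacMahon's formula \cite[Chapter 11]{And}, the plane partitions in an $a\times b\times c$ box are generated by
\[
\prod_{i=1}^a\prod_{j=1}^b\frac{1-q^{i+j+c-1}}{1-q^{i+j-1}}.
\]
This is \eqref{eq:F} with $A(X)=X(1-X^a)(1-X^b)(1-X^c)$, for which $W=8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:statistics}]
Under the null hypothesis, the Mann--Whitney statistic equals $m\in\{0,\dots,ab\}$ with probability $p(m;a,b)/\binom{a+b}a$. The signed rank statistic is the sum of a uniformly random subset of $\{1,\dots,k\}$, and so is at most $k^2$. Passing to cumulative counts multiplies the generating function by $(1-q)^{-1}$. This adds $X(1-X^R)$ to the polynomials $A$ in parts (2) and (3) of the proof of Corollary~\ref{cor:partitions}. Theorem~\ref{thm:main} thus gives the numerators of the tail probabilities within the stated times. The denominator $\binom{a+b}a$ is found from product trees in time $(a+b)^{1+o(1)}$. Finally, by \cite{PP} we have
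\[
g\big((a^b),(a^b),(ab-n,n)\big)=p(n;a,b)-p(n-1;a,b)\qquad\left(1\le n\le\frac{ab}2\right).
\]
The right-hand side does not change if $a$ and $b$ are replaced by $\min(a,n)$ and $\min(b,n)$, so the last claim follows from Corollary~\ref{cor:partitions}~(2).
\end{proof}

\end{document}
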